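\documentclass[10pt,letterpaper,oneside,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\setlist[enumerate]{label=(\arabic*)}

\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\Sp}{\mathcal S}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\modal}{{\bigcirc}}
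\DeclareMathOperator{\Map}{\mathsf{Map}}
\DeclareMathOperator{\Hom}{\mathsf{hom}}
\DeclareMathOperator{\Fun}{\mathsf{Fun}}
\DeclareMathOperator{\fib}{\mathsf{fib}}
\DeclareMathOperator{\ev}{\mathsf{ev}}
\DeclareMathOperator{\colim}{\mathsf{colim}}
\DeclareMathOperator{\id}{\mathsf{id}}

\begin{document}

\title[Connectivity Estimates and Pointed Colimits]{Connectivity Estimates and Pointed Colimits\\ in Models of Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pointed colimits preserve connectivity. We prove a converse. Consider a functor from the models of an algebraic theory to higher groups that preserves sifted colimits. It satisfies a linear connectivity estimate in independent variables if and only if it is an iterated pointed colimit of copies of the corresponding suspended smash product. More generally, every estimate of bounded slope that holds in spaces holds for every modality in every $\infty$-topos. The modal refinement of such a connectivity theorem is therefore a consequence of its classical statement. We deduce that the connectivity of these functors is concave in the connectivity of their inputs, and that asymptotic estimates determine their own constants. We also obtain a cellular bound on the remainders of the Goodwillie tower, and an extension of Bousfield's key lemma to all $\infty$-toposes and to higher nilpotency classes.
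\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We study \emph{connectivity estimates}, theorems asserting that a construction has a highly connected output whenever it has highly connected inputs. We do so in $\infty$-toposes, which are models of homotopy type theory (HoTT)~\cite{Shu}. Hart and Favonia~\cite[Section 7]{HF} prove in HoTT that pointed colimits preserve the left class of any orthogonal factorization system. Suppose, then, that an estimate holds because the output is a pointed colimit of highly connected pieces. Such an estimate survives when $n$-connectedness is replaced by connectedness for another factorization system. For a large class of constructions, we show that every linear estimate has this explanation. The results fall into four groups.

\subsubsection*{The transfer theorem (Section~\ref{sec:transfer})}

Dror Farjoun~\cite{Far} and Chach\'olski~\cite{Cha} found that several connectivity theorems can be refined to statements about how one space is built from another. Chach\'olski, Scherer, and Werndli~\cite{CSW} refined the Blakers--Massey theorem in this way. Anel, Biedermann, Finster, and Joyal~\cite{ABFJ} extended it to all modalities in all $\infty$-toposes, starting from a proof in HoTT. Each of these refinements has its own proof.

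We give a principle that takes only the \emph{statement} of a classical theorem as input. Let $F$ be a functor from the models of an algebraic theory to pointed connected spaces, and assume that it preserves sifted colimits. Let $X_1,\dots,X_r$ be independent pointed sorts of the theory. The \emph{monomial}
\[
\Sigma^cX^a \ \coloneqq\ \Sigma^c\, X_1^{\wedge a_1}\wedge\cdots\wedge X_r^{\wedge a_r}
\]
is $(a\cdot n+c)$-connective when each $X_j$ is $n_j$-connective. Suppose that $F$ is $\varphi(n)$-connective under the same hypothesis, where $\varphi$ is any function of bounded slope. Theorem~\ref{thm:transfer} says:
\begin{quote}
\emph{In every $\infty$-topos, a modality that kills the monomials with $c\geq 1$ and $a\cdot({-})+c\geq\varphi$ also kills $F$.}
\end{quote}
Examples show that sifted colimits, connected values, bounded slope, and independence are all needed (Section~\ref{sec:sharp}). The hypothesis on sifted colimits is usually easy to check. It is stable under colimits, finite products, and fibers over connected bases. It also holds for finitary reduced analytic functors on sufficiently connected spaces~\cite[Theorem 6.19]{MOthesis}.

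The proof uses the cross effects of Eilenberg and Mac Lane~\cite{EM}. Their relation to Goodwillie calculus was developed by Johnson and McCarthy~\cite{JM} and, for functors to connected spaces, by Mauer-Oats~\cite{MO}, who resolves Taylor remainders by cross effects. The idea of nullifying powers of a generic object in a topos of functors comes from~\cite{ABFJcalc,ABFJprod}, where it is used to describe the Goodwillie localizations.

\subsubsection*{Linear estimates come from pointed colimits (Section~\ref{sec:cell})}

For a linear estimate, more is true. If $c\geq1$, then $F$ satisfies the estimate $a\cdot n+c$ if and only if it is an iterated pointed colimit of copies of $\Sigma^cX^a$ (Theorem~\ref{thm:cell}). As in~\cite{HF}, these colimits include wedges indexed by arbitrary types. The cell structure is natural, so it exists in every $\infty$-topos. This is the converse to the preservation of connectivity by pointed colimits.

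\subsubsection*{Connectivity is concave (Section~\ref{sec:concave})}

The transfer theorem also says something about ordinary connectivity of ordinary spaces. The best estimate satisfied by $F$ is a concave function of $n$ (Corollary~\ref{cor:concave}). Moreover, estimates in separate variables can be added (Corollary~\ref{cor:add}).

\subsubsection*{Applications to higher groups (Section~\ref{sec:apps})}

We first recover the generalized Blakers--Massey theorem for maps with connected fibers, in cellular form. Next, we show that the $k$-th remainder of the Goodwillie tower of $BG$ is a pointed colimit of copies of $\Sigma G^{\wedge(k+1)}$ (Corollary~\ref{cor:goodwillie}). Finally, we transfer Curtis's theorem on the lower central series. If $G$ is a connected higher group and a modality $\modal$ kills $\Sigma^\ell G$, then $\modal G$ is strictly nilpotent of class at most $2^{\ell-1}$ (Theorem~\ref{thm:nil}). For spaces and $\ell=1$, this is a form of Bousfield's key lemma~\cite{Bou,Far}. A different generalization of that lemma, for spaces, appears in~\cite{CFFS}.

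\subsection*{Status in type theory}

Our theorems hold in every Grothendieck $\infty$-topos, with no hypothesis of hypercompleteness. Their proofs are external. We do not claim derivations inside HoTT (see Question~\ref{q:hott}), and the proofs have not been mechanized.

\section{Setting}

We use the language of $\infty$-categories as in~\cite{HTT}. All limits and colimits are homotopy limits and colimits. We write $\Sp$ for the $\infty$-category of spaces, $\E$ for an $\infty$-topos, and $\E_*$ for its pointed objects. A \emph{higher group} $G$ is a group object, or equivalently a pointed connected object $BG$~\cite{BDR}. Appendix~\ref{app} lists the standard facts about sifted colimits that we need.

\subsection*{Remark on notation}
\begin{itemize}
\item An object is \emph{$n$-connective} if it is $(n-1)$-connected, and a map is $n$-connective if its fibers are. Thus, connected means $1$-connective. Every pointed object is $n$-connective for $n\leq0$.
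\item We write $\Map$ for mapping spaces and $\Hom_*$ for the internal hom of pointed objects.
\item We order $\N^r$ componentwise, and $e_1,\dots,e_r$ is its standard basis.
\end{itemize}

\section{Categorical background}

\subsection{Modalities and cellular objects}

A \emph{modality} $\modal$ on $\E$ is an orthogonal factorization system whose left class is stable under pullback~\cite{ABFJ,RSS}. Maps in the left class are \emph{$\modal$-connected}. Factoring $Z\to\1$ gives the unit $Z\to\modal Z$, and $\modal$ \emph{kills} $Z$ if $\modal Z\simeq\1$. The functor $\modal$ preserves finite products. A pointed object is killed exactly when its unit is null. If $W$ is killed and $Y$ is modal, both being pointed, then $\Hom_*(W,Y)\simeq\1$.

The $n$-connective maps are the left class of a modality. In addition, each set $\W$ of objects has a \emph{nullification} modality. It kills $\W$, and its modal objects are the \emph{$\W$-null} ones: those $Y$ for which $Y\to Y^W$ is an equivalence for all $W\in\W$. If $W$ and $Y$ are pointed and $Y$ is connected, then $Y$ is $W$-null exactly when $\Hom_*(W,Y)\simeq\1$. Indeed, this object is the fiber of the evaluation map $Y^W\to Y$.

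\begin{definition} $ $
\begin{enumerate}
\item An object is \emph{$\W$-acyclic} if it is killed by every modality that kills all members of $\W$.
\item Let $W\in\E_*$. The \emph{$W$-cellular} objects form the smallest full subcategory of $\E_*$ that is closed under small colimits and contains $W\wedge Y_+$ for all $Y\in\E$.
\end{enumerate}
\end{definition}

These are internal versions of the notions in~\cite{Far}. In type-theoretic terms, $W\wedge Y_+$ is the wedge $\bigvee_{y:Y}W$.

\begin{lemma}\label{lem:ofs}
Let $\mathcal L$ be the left class of a factorization system on $\E$. Assume that $\mathcal L$ is closed under products with objects. If $W\to\1$ is in $\mathcal L$ and $Z$ is $W$-cellular, then $Z\to\1$ is in $\mathcal L$. In particular, $W$-cellular objects are $W$-acyclic.
\end{lemma}
\begin{proof}
The map $W\wedge Y_+\to\1$ is a pushout of $W\times Y\to Y$. As in~\cite{HF}, the pointed colimit of a diagram $Z_\bullet$ is the pushout of $\1\leftarrow\colim\1\to\colim Z_\bullet$. It remains to recall that $\mathcal L$ is closed under colimits in the arrow category.
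\end{proof}

The next two lemmas are well known for spaces~\cite{Far,Cha}.

\begin{lemma}\label{lem:smash}
Let $Y,Z\in\E_*$ and $c\geq1$. If $Y$ is $c$-connective, then $Z\wedge Y$ is $\Sigma^cZ$-acyclic.
\end{lemma}
\begin{proof}
Suppose that $\modal$ kills $\Sigma^cZ$, and let $H\coloneqq\Hom_*(Z,\modal(Z\wedge Y))$. Then $\Omega^cH\simeq\1$, so the base component of $H$ is $(c-1)$-truncated. Hence every pointed map $Y\to H$ is null. This applies to the transpose of the unit of $Z\wedge Y$.
\end{proof}

\begin{lemma}\label{lem:loop}
Let $G$ be a higher group in $\E$ and $W\in\E_*$. If $BG$ is $\Sigma W$-acyclic, then $G$ is $W$-acyclic.
\end{lemma}
\begin{proof}
Suppose that $\modal$ kills $W$. Since $\modal$ preserves finite products, the unit $G\to\modal G$ is a map of groups. The connected object $B\modal G$ is $\Sigma W$-null because $\Hom_*(\Sigma W,B\modal G)\simeq\Hom_*(W,\modal G)\simeq\1$. Thus $BG\to B\modal G$ is null. Taking loops shows that the unit of $G$ is null.
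\end{proof}

\subsection{Theories and constructions}

A \emph{theory} is a small $\infty$-category $\T$ with finite coproducts. We write $0$ for its initial object. A \emph{model} of $\T$ in $\E$ is a functor $M:\T^{\mathrm{op}}\to\E$ that preserves finite products. Let $\C$ be the $\infty$-category of models in $\Sp$. It is presentable, the Yoneda embedding $\T\subseteq\C$ preserves finite coproducts, and $\C$ is freely generated by $\T$ under sifted colimits~\cite[Propositions 5.5.8.10 and 5.5.8.15]{HTT}.

\begin{definition}
A \emph{construction} is a functor $F:\C\to\Sp_*$ that preserves sifted colimits. It is \emph{$k$-connective} if all its values are.
\end{definition}

By restriction to $\T$, a construction is the same as a pointed object of the $\infty$-topos
\[
\F\ \coloneqq\ \Fun(\T,\Sp).
\]
Its connectivity can be checked on $\T$ by Proposition~\ref{prop:app}(1). By Proposition~\ref{prop:app}(2), the objectwise fiber of a map from a construction to a connected construction is again a construction.

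For $t\in\T$, let $y_t\coloneqq\Map(t,{-})\in\F$. Then $y_0\simeq\1$ and $y_s\times y_t\simeq y_{s\sqcup t}$. A model $M$ in $\E$ extends to a colimit-preserving functor
\[
\ev_M:\F\to\E,\qquad \ev_M(y_t)\simeq M(t).
\]
This functor preserves finite products, since it does so on representables and products distribute over colimits. Therefore, it preserves pointed colimits, smash products, and classifying objects of groups.

\begin{notation}
We write $F(M)$ for $\ev_M(F)$. When $\E=\Sp$, this is the value of the construction $F$ at $M$, because both expressions preserve sifted colimits in $M$ and they agree on $\T$.
\end{notation}

\subsection{Variables and estimates}

\begin{definition}
A \emph{variable} is an object $v\in\T$ equipped with a map $v\to0$. This map points $y_v$, so that $y_v$ is a construction. Given variables $v_1,\dots,v_r$, we put $X_j\coloneqq y_{v_j}$. The variables are \emph{independent} if, for all $i\neq j$ and $M\in\C$,
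\[
X_j(M)\simeq\1\quad\Longrightarrow\quad X_j(M\sqcup v_i)\simeq\1 .
\]
\end{definition}

A single variable is always independent.

\begin{example}\label{ex:theories} $ $
\begin{enumerate}
\item \emph{Pointed types.} If $\T$ consists of $r$-tuples of finite pointed sets, then $\C=\Sp_*^r$. The $r$ components are independent variables.
\item \emph{Higher groups.} If $\T$ consists of the finite wedges of circles, then $\C$ is the $\infty$-category of pointed connected spaces. The variable $S^1$ gives $X(BG)=G$.
\item \emph{Spans.} Let $\C$ consist of the spans $Y_1\leftarrow A\to Y_2$ of pointed connected spaces whose legs have connected fibers $\Phi_1$ and $\Phi_2$. It is closed under pointed colimits of spans. The objects
\[
u=(S^1\leftarrow S^1\to S^1),\qquad v_1=(\1\leftarrow S^1\to S^1),\qquad v_2=(S^1\leftarrow S^1\to\1),
\]
in which all maps between circles are identities, corepresent $\Omega A$, $\Omega\Phi_1$, and $\Omega\Phi_2$. These three functors preserve sifted colimits and are jointly conservative. By~\cite[Proposition 5.5.8.22]{HTT}, $\C$ is the $\infty$-category of models of the theory of finite wedges of $u$, $v_1$, and $v_2$. Here $X_j=\Omega\Phi_j$ is contractible exactly when the $j$-th leg is an equivalence. Hence $v_1$ and $v_2$ are independent.
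\end{enumerate}
\end{example}

\begin{lemma}\label{lem:real}
In each case of Example~\ref{ex:theories}, let $D$ be a diagram of the same kind in $\E$. There is a model $M$ in $\E$ with the following property. If a construction $F$ is given by a formula in colimits and finite limits, then $F(M)$ is the value of that formula at $D$.
\end{lemma}
\begin{proof}
Choose a left exact localization $L:\Fun(\mathcal A^{\mathrm{op}},\Sp)\to\E$, and regard $D$ as a diagram of presheaves. We first find $D':\mathcal A^{\mathrm{op}}\to\C$ with $LD'\simeq D$. In case (1), take $D$ itself. In case (2), take objectwise base components. In case (3), let $A'$ be the objectwise base component of $A$. Then factor each $A'\to Y_j$ objectwise as a $1$-connective map $A'\to Y_j'$ followed by a $0$-truncated map. We have $LD'\simeq D$ because $L$ preserves these factorizations, which are unique.

Now let $M(t)\coloneqq L\Map(t,D'({-}))$. Then $F(M)\simeq L(F\circ D')$, since both sides preserve colimits in $F\in\F$ and they agree on representables. Finally, $L$ preserves colimits and finite limits.
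\end{proof}

For the rest of the paper, we fix a theory $\T$ with independent variables $v_1,\dots,v_r$.

\begin{definition}
Let $\varphi:\N^r\to\Z$ be a function.
\begin{enumerate}
\item For $n\in\N^r$, a model $M\in\C$ is \emph{$n$-connective} if each $X_j(M)$ is $n_j$-connective.
\item A construction $F$ \emph{satisfies} $\varphi$ if $F(M)$ is $\varphi(n)$-connective for all $n$ and all $n$-connective $M\in\C$.
\item The function $\varphi$ has \emph{bounded slope} if there is $\lambda\in\N$ with $\varphi(n+e_j)\leq\varphi(n)+\lambda$ for all $n$ and $j$.
\item The set of monomials \emph{dominating} $\varphi$ is
\[
\W_\varphi\ \coloneqq\ \{\,\Sigma^cX^a \mid a\in\N^r,\ c\geq1,\ \text{and $a\cdot n+c\geq\varphi(n)$ for all $n\in\N^r$}\,\}.
\]
\end{enumerate}
\end{definition}

The monomial $\Sigma^cX^a$ satisfies $a\cdot n+c$, so every member of $\W_\varphi$ satisfies $\varphi$. Note that satisfying $\varphi$ is a condition on models in \emph{spaces}.

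\section{Cross effects}

\subsection{Difference operators}

For a pointed space $K$, let $K\odot v_j\in\C$ be the pushout of $0\leftarrow v_j\to\colim_Kv_j$. This expression preserves colimits in $K\in\Sp_*$. If $K$ is a finite pointed set, it is the coproduct of $|K|-1$ copies of $v_j$.

\begin{definition}
For a connected construction $F$, let
\[
\Delta_j[K]F(M)\ \coloneqq\ \fib\bigl(F(M\sqcup K\odot v_j)\to F(M)\bigr).
\]
We abbreviate $\Delta_j\coloneqq\Delta_j[S^0]$ and $\Delta^a\coloneqq\Delta_1^{a_1}\cdots\Delta_r^{a_r}$.
\end{definition}

The displayed map has a section. Hence the homotopy groups of its fiber are the kernels of the induced maps, and $\Delta_j[K]F$ is at least as connective as $F$. By Proposition~\ref{prop:app}(2), this fiber preserves sifted colimits in $M$ and in $K$. Thus the operators $\Delta_j[K]$ act on connected constructions. Any two of them commute, as both composites are the total fiber of the same square.

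\begin{lemma}\label{lem:adj}
For a connected construction $F$, we have $\Hom_*(\Sigma^cX^a,F)\simeq\Omega^c\Delta^aF$ in $\F_*$.
\end{lemma}
\begin{proof}
The object $X_j\wedge(y_t)_+$ is the cofiber of $y_t\to y_{t\sqcup v_j}$. So $\Hom_*(X_j,F)(t)$ is the fiber of $F(t\sqcup v_j)\to F(t)$. Now iterate.
\end{proof}

The following lemma is standard for $\Gamma$-spaces~\cite{BF}.

\begin{lemma}\label{lem:gamma}
Let $\Psi:\Sp_*\to\Sp_*$ preserve sifted colimits, with $\Psi(\1)\simeq\1$. Suppose that its values on finite pointed sets are $k$-connective, where $k\geq0$. Then $\Psi(\Sigma^nK)$ is $(k+n)$-connective for every pointed space $K$.
\end{lemma}
\begin{proof}
All values of $\Psi$ are $k$-connective. The space $\Sigma K$ is the realization of a simplicial pointed space $[p]\mapsto K^{\vee p}$. Therefore, $\Psi(\Sigma K)$ is $(k+1)$-connective by Proposition~\ref{prop:app}(4). Repeat with $\Psi\circ\Sigma$.
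\end{proof}

\begin{lemma}\label{lem:shift}
Let $F$ be a connected construction such that $\Delta_jF$ is $k$-connective, where $k\geq1$. Let $n\in\N$.
\begin{enumerate}
\item The construction $\Delta_j[S^n]F$ is $(k+n)$-connective.
\item If $\Delta_j^2F$ is $(k+1)$-connective, then $\pi_{k+n}\Delta_j[S^n]F(M)\cong\pi_k\Delta_jF(M)$ for every $M\in\C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $M$ and put $\Psi(K)\coloneqq\Delta_j[K]F(M)$. For each finite pointed set $K$, there is a split fiber sequence
\[
\Delta_jF(M\sqcup K\odot v_j)\longrightarrow\Psi(K\vee S^0)\longrightarrow\Psi(K).
\]
By induction on $|K|$, the space $\Psi(K)$ is $k$-connective. So (1) follows from Lemma~\ref{lem:gamma}.

Under the hypothesis of (2), the split map $\Delta_jF(M'\sqcup v_j)\to\Delta_jF(M')$ is an isomorphism on $\pi_k$ for every $M'$. Hence collapsing $K$ identifies $\pi_k$ of the displayed fiber with $P\coloneqq\pi_k\Psi(S^0)$. It follows that the two collapse maps induce an isomorphism
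\[
\pi_k\Psi(K\vee S^0)\ \cong\ \pi_k\Psi(K)\times P .
\]
Thus $\pi_k\Psi$ takes wedges of finite pointed sets to products, i.e., it is a commutative monoid object in groups. By the Eckmann--Hilton argument, $P$ is abelian and $\pi_k\Psi(K)\cong P\otimes\widetilde{\Z}[K]$, naturally in $K$. Here $\widetilde{\Z}[K]$ is the reduced free abelian group.

Truncation now gives a fiber sequence of functors on finite pointed sets,
\[
\Psi'(K)\longrightarrow\Psi(K)\longrightarrow B^k\bigl(P\otimes\widetilde{\Z}[K]\bigr),
\]
where $\Psi'$ is $(k+1)$-connective and $\Psi'(\1)\simeq\1$. Since the base is connected, this remains a fiber sequence after extension by sifted colimits. At $S^n$, the base becomes $B^{k+n}P$ by the Dold--Kan correspondence. The fiber becomes $(k+n+1)$-connective by Lemma~\ref{lem:gamma}. Therefore, $\pi_{k+n}\Psi(S^n)\cong P$.
\end{proof}

\subsection{The lowest homotopy group}

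We begin by showing that variables on which a lowest homotopy group does not depend can be made contractible.

\begin{lemma}\label{lem:kill}
Let $H$ be an $m$-connective construction, where $m\geq1$. Let $J\subseteq\{1,\dots,r\}$, and suppose that $\Delta_jH$ is $(m+1)$-connective for all $j\in J$. For each $M\in\C$, there is $M_0\in\C$ such that $\pi_mH(M_0)\cong\pi_mH(M)$ and $X_j(M_0)\simeq\1$ for all $j\in J$.
\end{lemma}
\begin{proof}
Let $\mathcal K$ be the class of maps $f$ in $\C$ such that $\pi_mH(f\sqcup\id_Q)$ is an isomorphism for all $Q\in\C$. By hypothesis, it contains $v_j\to0$ for $j\in J$. It contains the equivalences and satisfies two-out-of-three. It is closed under finite coproducts because $f\sqcup g\simeq(f\sqcup\id)\circ(\id\sqcup g)$. It is closed under sifted colimits by Proposition~\ref{prop:app}(3). Hence it is closed under all colimits in the arrow category, and in particular under cobase change. So $\mathcal K$ is strongly saturated.

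Let $M\to M_0$ be the localization of $M$ at the maps $v_j\to0$ with $j\in J$. It belongs to $\mathcal K$ by~\cite[Proposition 5.5.4.15]{HTT}. Locality of $M_0$ says exactly that $X_j(M_0)\simeq\1$ for $j\in J$.
\end{proof}

The next proposition is the central step. It finds a dominating monomial in the lowest homotopy group of any construction that satisfies an estimate.

\begin{prop}\label{prop:key}
Let $N$ be an $m$-connective construction with $m\geq1$ and $\pi_mN\neq0$. Suppose that $N$ satisfies a function $\varphi$ of bounded slope. Then there is $b\in\N^r$ such that
\[
\pi_m\Delta^bN\neq0\qquad\text{and}\qquad b\cdot n+m\geq\varphi(n)\ \text{ for all } n\in\N^r .
\]
\end{prop}
\begin{proof}
Let $\lambda$ bound the slope of $\varphi$. Choose $b$ maximal in the finite nonempty set
\[
\{\,b\in\{0,\dots,\lambda\}^r\mid\pi_m\Delta^bN\neq0\,\},
\]
and let $J\coloneqq\{j\mid b_j<\lambda\}$. By maximality, $\Delta_j\Delta^bN$ is $(m+1)$-connective for $j\in J$. Lemma~\ref{lem:kill} gives $M_0\in\C$ with $\pi_m\Delta^bN(M_0)\neq0$ and $X_j(M_0)\simeq\1$ for $j\in J$.

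For $j\notin J$, replacing $n$ by $n+e_j$ raises $b\cdot n$ by $\lambda$ and raises $\varphi(n)$ by at most $\lambda$. It thus suffices to prove the inequality when $n_j=0$ for all $j\notin J$. Fix such an $n$, and consider the model
\[
M\ \coloneqq\ M_0\sqcup\coprod_{j=1}^r\,(S^{n_j}\odot v_j)^{\sqcup b_j}.
\]

\smallskip\noindent\textbf{The model $M$ is $n$-connective.}
Only the indices $j\in J$ need checking. Let $M'$ be the model obtained by omitting the $j$-th term of the coproduct. By independence, contractibility of $X_j$ is preserved by ${-}\sqcup K\odot v_i$ when $i\neq j$ and $K$ is a finite pointed set. The same then holds for every pointed space $K$, by passage to sifted colimits. Hence $X_j(M')\simeq\1$. Lemma~\ref{lem:gamma}, applied to $K\mapsto X_j(M'\sqcup K\odot v_j)$ with $k=0$, shows that $X_j(M)$ is $n_j$-connective.

\smallskip\noindent\textbf{The group $\pi_{m+b\cdot n}N(M)$ is nontrivial.}
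Call a construction $H$ \emph{good in degree $k$} if
\begin{itemize}
\item $H$ is $k$-connective,
\item $\Delta_iH$ is $(k+1)$-connective for all $i\in J$, and
\item $\pi_kH(M_0)\neq0$.
\end{itemize}
The construction $\Delta^bN$ is good in degree $m$. Let $j\in J$, let $H'$ be a connected construction, and suppose that $\Delta_jH'$ is good in degree $k\geq1$. Then $\Delta_j[S^{n_j}]H'$ is good in degree $k+n_j$. Indeed, the first two conditions follow from Lemma~\ref{lem:shift}(1), applied to $H'$ and to $\Delta_iH'$. The third follows from Lemma~\ref{lem:shift}(2), whose hypothesis holds because $j\in J$.

Since the operators commute, we may replace the factors $\Delta_j$ of $\Delta^b$ by $\Delta_j[S^{n_j}]$ one at a time. For $j\notin J$, this changes nothing. We conclude that
\[
\Delta_1[S^{n_1}]^{b_1}\cdots\Delta_r[S^{n_r}]^{b_r}N
\]
is good in degree $m+b\cdot n$. Its homotopy groups at $M_0$ are iterated kernels inside those of $N(M)$. Hence $\pi_{m+b\cdot n}N(M)\neq0$.

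\smallskip
As $N$ satisfies $\varphi$, these two claims give $\varphi(n)\leq m+b\cdot n$.
\end{proof}

\section{Connectivity estimates hold for every modality}

\subsection{The transfer theorem}\label{sec:transfer}

\begin{theorem}\label{thm:transfer}
Let $F$ be a connected construction, and let $\varphi:\N^r\to\Z$ have bounded slope. The following are equivalent.
\begin{enumerate}
\item The construction $F$ satisfies $\varphi$.
\item For every model $M$ in every $\infty$-topos, $F(M)$ is $\{W(M)\mid W\in\W_\varphi\}$-acyclic.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (2), and let $M\in\C$ be $n$-connective. Each $W(M)$ is $p$-connective, where $p\coloneqq\max(1,\varphi(n))$. Using the modality of $p$-connective maps, we find that $F(M)$ is too.

Assume (1). The projections
\[
W\times y_t\longrightarrow y_t\qquad(W\in\W_\varphi,\ t\in\T)
\]
generate a saturated class of maps in $\F$, which is the left class of a factorization system~\cite[Proposition 5.5.5.7]{HTT}. Factor the terminal map of $F$ as $F\to N\to\1$ in this system, and point $N$ through $F$. We have the following fact.
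\begin{quote}
$(\ast)$ If $M$ is a model in $\E$ and $\modal$ kills $W(M)$ for all $W\in\W_\varphi$, then $F(M)\to N(M)$ is $\modal$-connected.
\end{quote}
Indeed, the maps that $\ev_M$ takes to $\modal$-connected maps form a saturated class, because $\ev_M$ preserves colimits. This class contains the projections above, because their images are pullbacks of the maps $W(M)\to\1$.

By $(\ast)$, it suffices to prove that $N\simeq\1$. Apply $(\ast)$ to an $n$-connective model in spaces and the modality of $\max(1,\varphi(n))$-connective maps. Since $F$ is connected and satisfies $\varphi$, we see that $N$ is connected and satisfies $\varphi$. On the other hand, $N$ is $\W_\varphi$-null by construction. So Lemma~\ref{lem:adj} gives
\[
\Omega^c\Delta^aN\simeq\1\ \text{ in $\F_*$}\qquad\text{for all }\Sigma^cX^a\in\W_\varphi .
\]
If $N\not\simeq\1$, there is a least $m\geq1$ with $\pi_mN\neq0$, by Whitehead's theorem for the spaces $N(t)$. Proposition~\ref{prop:key} then yields a monomial $\Sigma^mX^b\in\W_\varphi$ with $\pi_m\Delta^bN\neq0$. This is a contradiction.
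\end{proof}

Whitehead's theorem is used only in the presheaf topos $\F$. This is why the conclusion holds in $\infty$-toposes that are not hypercomplete.

Many classical estimates require a minimum of connectivity from their input. In one variable, these transfer as well.

\begin{corollary}\label{cor:range}
Suppose that $r=1$, and let $a,\nu\in\N$ and $c\geq1$. Let $F$ be a connected construction that is $(an+c)$-connective on the $n$-connective models in $\C$, for all $n\geq\nu$. If $M$ is a model in $\E$ and $X(M)$ is $\nu$-connective, then $F(M)$ is $\Sigma^cX(M)^{\wedge a}$-acyclic.
\end{corollary}
\begin{proof}
Let $\varphi(n)\coloneqq an+c+(a\nu+c)\min(0,n-\nu)$. This function has bounded slope, and it is nonpositive for $n<\nu$. So $F$ satisfies it. If $\Sigma^dX^b\in\W_\varphi$, then $b\geq a$ and $b\nu+d\geq a\nu+c$. Hence $\Sigma^dX(M)^{\wedge b}$ is the smash product of $X(M)^{\wedge a}$ with the $c$-connective object $\Sigma^dX(M)^{\wedge(b-a)}$. It is $\Sigma^cX(M)^{\wedge a}$-acyclic by Lemma~\ref{lem:smash}. Now apply Theorem~\ref{thm:transfer}.
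\end{proof}

\subsection{Linear estimates come from pointed colimits}\label{sec:cell}

\begin{theorem}\label{thm:cell}
Let $a\in\N^r$, $c\geq1$, and $W\coloneqq\Sigma^cX^a$. For a construction $F$, the following are equivalent.
\begin{enumerate}
\item The construction $F$ satisfies $a\cdot n+c$.
\item The construction $F$ is $c$-connective and satisfies $a\cdot n-\kappa$ for some $\kappa\in\N$.
\item The object $F\in\F_*$ is $W$-cellular.
\item For every model $M$ in every $\infty$-topos, $F(M)$ is $W(M)$-cellular.
\end{enumerate}
\end{theorem}
\begin{proof}
Every model is $0$-connective, so (1) implies (2). Since $\ev_M$ preserves pointed colimits and smash products, (3) implies (4). Proposition~\ref{prop:app}(1) shows that (4) implies (1).

Assume (2). The $W$-cellular objects of $\F_*$ are generated under colimits by the set of objects $W\wedge(y_t)_+$. They therefore form a coreflective subcategory. Let $\epsilon:F'\to F$ be the coreflection of $F$. Then $F'$ satisfies $a\cdot n+c$, by the implications already proved. The map $\Hom_*(W,\epsilon)$ is an equivalence, so $\Omega^c\Delta^a\epsilon$ is one by Lemma~\ref{lem:adj}. Both $\Delta^aF'$ and $\Delta^aF$ are $c$-connective. Hence $\Delta^a\epsilon$ is an equivalence.

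\smallskip\noindent\textbf{The map $\pi_1\epsilon$ is surjective.}
Only the case $c=1$ needs proof. Let $A\coloneqq\pi_1F$, regarded as a functor from $\T$ to groups, and let $v\coloneqq\coprod_jv_j^{\sqcup a_j}$. Write $\Delta^aA(t)\subseteq A(t\sqcup v)$ for the intersection of the kernels of the maps that send one summand of $v$ to $0$. This normal subgroup is $\pi_1\Delta^aF(t)$.

Let $R(t)\subseteq A(t)$ be generated by the images of $\Delta^aA(t)$ under all maps $(\id,x):t\sqcup v\to t$. We record four properties of $R$.
\begin{itemize}
\item It is a subfunctor of $A$, since $f\circ(\id,x)\simeq(\id,fx)\circ(f\sqcup\id)$.
\item It is normal, since the maps $A(\id,x)$ are surjective.
\item It lies in the image of $\pi_1\epsilon$, since $\pi_1\Delta^a\epsilon$ is surjective.
\item We have $\Delta^aA(t)\subseteq R(t\sqcup v)$. To see this, put $t'\coloneqq t\sqcup v$, with inclusions $i:t\to t'$ and $x:v\to t'$. The map $A(i\sqcup\id)$ takes $\Delta^aA(t)$ into $\Delta^aA(t')$, and $(\id,x)\circ(i\sqcup\id)$ is the identity of $t'$.
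\end{itemize}
Each $\Delta_j$ preserves surjections of group-valued functors. Indeed, a lift $z$ of an element of the kernel can be replaced by $z\cdot\rho(z)^{-1}$, where $\rho$ is induced by $t\sqcup v_j\to t\to t\sqcup v_j$. So $\Delta^aA\to\Delta^a(A/R)$ is surjective. It is also trivial, by the fourth property. Thus $\Delta^aB(A/R)\simeq\1$.

Let $\varphi(n)\coloneqq a\cdot n-\kappa$. Every $\Sigma^dX^b\in\W_\varphi$ has $b\geq a$. Hence $B(A/R)$ is $\W_\varphi$-null by Lemma~\ref{lem:adj}. But $F$ is $\W_\varphi$-acyclic, by Theorem~\ref{thm:transfer} applied to the model $t\mapsto y_t$ in $\F$. The canonical map $F\to B(A/R)$ is therefore null, and so $R=A$. The third property now gives the claim.

\smallskip\noindent\textbf{The map $\epsilon$ is an equivalence.}
Its fiber $N$ is a connected construction that satisfies $a\cdot n-\kappa-1$, and $\Delta^aN\simeq\1$. If $N\not\simeq\1$, Proposition~\ref{prop:key} gives $b$ and $m$ with $\Delta^bN\not\simeq\1$ and $b\cdot n+m\geq a\cdot n-\kappa-1$ for all $n$. The inequality forces $b\geq a$, so $\Delta^bN\simeq\Delta^{b-a}\Delta^aN\simeq\1$. This contradiction shows that $N\simeq\1$. Since $F$ is connected, $\epsilon$ is an equivalence, which proves (3).
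\end{proof}

\begin{note}
By Lemma~\ref{lem:ofs}, a linear estimate holds for every factorization system whose left class is closed under products with objects, whether or not it is a modality. It also holds for every cohomology theory $E$ represented by a spectrum. If $M\in\C$ and $\widetilde E^i(W(M))=0$ for all $i<d$, then $\widetilde E^i(F(M))=0$ for all $i<d$, since this condition is closed under pointed colimits.
\end{note}

\subsection{The hypotheses are needed}\label{sec:sharp}

The following examples use the theory of pointed types. For a finite pointed set $K$, let $\mathsf R(K)$ be the set of subsets of $K$ that contain the base point. Direct image makes $\mathsf R$ a construction. For any pointed space $K$, the space $\mathsf R(\Sigma K)$ is a connected idempotent monoid, hence contractible. Taking sifted colimits, we see that $\mathsf R$ is contractible on all connected spaces.

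\begin{example} $ $
\begin{enumerate}
\item \emph{Sifted colimits.} The functor $\Sigma^2\Omega$ preserves filtered colimits, is connected, and satisfies $n+1$. Let $Y$ be a space with trivial reduced homology and $\pi_1Y\neq0$. Every monomial dominating $n+1$ is contractible at $Y$, but $\Sigma^2\Omega Y$ is not.
\item \emph{Connected values.} The construction $\mathsf R$ satisfies $2n$. A map $(X\wedge X)\times y_t\to\mathsf R$ consists of $S\in\mathsf R(t)$ and an element of $\mathsf R(t\vee S^0\vee S^0)$ that becomes $S$ when either new point is collapsed. This element must be $S$ itself. So $\mathsf R$ is $(X\wedge X)$-null and not contractible. Thus Theorem~\ref{thm:transfer} fails for $\mathsf R$, even if monomials with $c=0$ are admitted.
\item \emph{Bounded slope.} The noncontractible construction $\Sigma\mathsf R$ satisfies $n^2+1$, which no monomial dominates.
\item \emph{Independence.} Take $v_1=v_2=S^0$. Then $\Sigma X$ satisfies $\max(n_1,n_2)+1$. Every dominating monomial is $3$-connective at $S^1$, but $\Sigma S^1$ is not.
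\end{enumerate}
\end{example}

\section{Connectivity is concave}\label{sec:concave}

\subsection{Estimates improve themselves}

Suppose that a connected construction $F$ satisfies a function $\varphi$ of bounded slope. Apply Theorem~\ref{thm:transfer} to the modalities of connective maps of spaces. We find that $F$ also satisfies the function
\[
\widehat\varphi(n)\ \coloneqq\ \min\{\,a\cdot n+c\mid\Sigma^cX^a\in\W_\varphi\,\},
\]
which may be much larger than $\varphi$.

\begin{corollary}\label{cor:concave}
Let $F$ be a connected construction. Let $f(n)\in\{1,2,\dots,\infty\}$ be the supremum of those $k$ for which $F$ is $k$-connective on all $n$-connective models in $\C$. Then $f$ is concave: whenever $n=\sum_i\mu_in^{(i)}$ is a convex combination with $\mu_i>0$ and $n,n^{(i)}\in\N^r$, we have
\[
f(n)\ \geq\ \sum\nolimits_i\mu_if(n^{(i)}).
\]
\end{corollary}
\begin{proof}
For $k\geq1$, the function $\varphi\coloneqq\min(f,k)$ is bounded, so it has bounded slope. As $\widehat\varphi$ is a minimum of affine functions lying above $\varphi$, we have $f(n)\geq\widehat\varphi(n)\geq\sum_i\mu_i\varphi(n^{(i)})$. Let $k$ tend to infinity.
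\end{proof}

In one variable, it follows that either $f(n)=\infty$ for all $n\geq1$, or $f$ is finite and eventually affine.

\begin{example}
Let $U$ be any functor from finitely generated free modules over a ring to abelian groups. Let $L_iU(P,n)$ be its derived functors in the sense of Dold and Puppe~\cite{DP}. Then
\[
n\ \longmapsto\ \inf\{\,i\mid L_iU(P,n)\neq0\text{ for some finitely generated free }P\,\}
\]
is concave. To see this, apply Corollary~\ref{cor:concave} to the construction $BU$ on connective modules. Every $n$-connective module is a sifted colimit of modules $\Sigma^nP$, so the displayed function is $f-1$.
\end{example}

\begin{corollary}\label{cor:add}
Let $F$ be a $c$-connective construction, where $c\geq1$. Let $a\in\N^r$ and $\kappa\in\N$. If $F$ satisfies $a_jn_j-\kappa$ for each $j$ separately, then $F$ satisfies $a\cdot n+c$ and is $\Sigma^cX^a$-cellular.
\end{corollary}
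\begin{proof}
The construction $F$ satisfies $\varphi(n)\coloneqq\max_j(a_jn_j)-\kappa$. Every $\Sigma^dX^b\in\W_\varphi$ has $b\geq a$, so $\widehat\varphi(n)\geq a\cdot n$. Now apply Theorem~\ref{thm:cell}.
\end{proof}

\section{Applications to higher groups}\label{sec:apps}

In this section, we use Lemma~\ref{lem:real} to pass from models to diagrams in an $\infty$-topos $\E$.

\subsection{Pushouts}

As a first test, we recover the generalized Blakers--Massey theorem for maps with connected fibers. The acyclic form of this result is in~\cite{CSW,ABFJ}, where no connectedness is assumed. The proof below does not use the classical Blakers--Massey theorem.

\begin{example}
Let $Y_1\leftarrow A\to Y_2$ be a span of pointed connected objects of $\E$, with connected fibers $\Phi_1$ and $\Phi_2$ and with pushout $D$. Then the total fiber of the pushout square is $\Sigma(\Omega\Phi_1\wedge\Omega\Phi_2)$-cellular.

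To prove this, work in Example~\ref{ex:theories}(3). The total fiber $F$ is the fiber of $\Phi_1\to\fib(Y_2\to D)$. It is a construction by Proposition~\ref{prop:app}(2). On $\T$, all four corners of the square are wedges of circles. If $N_j$ is the kernel of $\pi_1A\to\pi_1Y_j$, the map in question is $BN_1\to B(N_1N_2/N_2)$. So $F$ is connected.

If $\Omega\Phi_1$ is $n_1$-connective, then $A\to Y_1$ and its cobase change $Y_2\to D$ are $(n_1+1)$-connective. Hence $F$ satisfies $n_1$. By symmetry, it satisfies $n_2$. Corollary~\ref{cor:add} finishes the proof.
\end{example}

\subsection{Goodwillie remainders are cellular}

Let $P_k$ be the $k$-excisive approximation to the identity functor on pointed objects. It is given by a formula in colimits and finite limits~\cite[Section 1]{G3}. For example, $P_1=\colim_i\Omega^i\Sigma^i$. We need two classical facts about a pointed space $Y$.
\begin{itemize}
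\item If $Y$ is $n$-connected with $n\geq0$, then $Y\to P_kY$ is $((k+1)n+1)$-connective. This follows from~\cite[Theorem 2.3]{G2} and~\cite[Section 1]{G3}.
\item The fiber of $P_kY\to P_{k-1}Y$ is $\Omega^\infty\bigl((\partial_k\wedge Y^{\wedge k})_{h\Sigma_k}\bigr)$, where the spectrum $\partial_k$ is a wedge of spheres of dimension $1-k$~\cite{G3,Joh}.
\end{itemize}

\begin{corollary}\label{cor:goodwillie}
For every higher group $G$ in $\E$, the fiber of $BG\to P_k(BG)$ is $\Sigma G^{\wedge(k+1)}$-cellular.
\end{corollary}
\begin{proof}
Work in Example~\ref{ex:theories}(2). For connected $Y$, the spectrum $(\partial_k\wedge Y^{\wedge k})_{h\Sigma_k}$ is $1$-connective and preserves sifted colimits in $Y$. The functor $\Omega^\infty$ preserves sifted colimits of connective spectra~\cite[Proposition 1.4.3.9]{HA}. So the layers of the tower are connected constructions. By induction and Proposition~\ref{prop:app}(2), each $P_k$ is a connected construction. The fiber of $Y\to P_kY$ is then a construction, and it satisfies $(k+1)n+1$. Apply Theorem~\ref{thm:cell}.
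\end{proof}

In particular, if $\Sigma G^{\wedge(k+1)}\simeq\1$, then $BG\simeq P_k(BG)$. No hypercompleteness is needed for this conclusion.

\subsection{Modalities make higher groups nilpotent}

Call a higher group in $\E$ \emph{strictly nilpotent of class at most $q$} if it underlies a model in $\E$ of the ordinary algebraic theory of nilpotent groups of class at most $q$. In spaces, these are the higher groups presented by simplicial groups of that class.

Let $\gamma_s$ denote the lower central series, indexed so that $\gamma_2$ is the commutator subgroup. Curtis's theorem~\cite{Cur} says that if $\Gamma$ is a $p$-connected free simplicial group with $p\geq0$, then $\gamma_s\Gamma$ is $(p+\lceil\log_2s\rceil)$-connected.

\begin{theorem}\label{thm:nil}
Let $G$ be a higher group in $\E$ whose underlying object is connected, and let $\ell\geq1$. If a modality $\modal$ kills $\Sigma^\ell G$, then $\modal G$ is strictly nilpotent of class at most $2^{\ell-1}$.
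\end{theorem}
\begin{proof}
Work in Example~\ref{ex:theories}(2), where $X\in\F$ is a group object whose values on $\T$ are free groups. Let $M$ be the model associated with $BG$. Since $\ev_M$ preserves classifying objects, $X(M)\simeq G$ as groups. Put $s\coloneqq2^{\ell-1}+1$, so that $\lceil\log_2s\rceil=\ell$. Define group objects $H\coloneqq\gamma_sX$ and $Q\coloneqq X/H$ of $\F$.

The construction $BH$ is connected. Its value at a pointed connected space $Y$ is $B|\gamma_s\Gamma|$, where $\Gamma$ is a free simplicial group presenting $\Omega Y$. By Curtis's theorem, this value is $(n+\ell+1)$-connective when $\Omega Y$ is $n$-connective and $n\geq1$. Corollary~\ref{cor:range} shows that $B(H(M))$ is $\Sigma^{\ell+1}G$-acyclic. By Lemma~\ref{lem:loop}, $H(M)$ is $\Sigma^\ell G$-acyclic. So $\modal$ kills $H(M)$.

The homomorphism $X\to Q$ is the realization of the map of bar constructions given by the projections
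\[
X\times H^p\times H\longrightarrow X\times H^p .
\]
Thus $G\to Q(M)$ is a colimit of projections with fiber $H(M)$, and it is $\modal$-connected. Hence $\modal G\simeq\modal Q(M)$ as groups. Finally, $Q$ is a nilpotent group object of class at most $s-1$ with discrete values, and both $\ev_M$ and $\modal$ preserve finite products. So $\modal Q(M)$ is strictly nilpotent of class at most $s-1$.
\end{proof}

For $\ell=1$, the higher group $\modal G$ is strictly abelian. In spaces, it is then a product of Eilenberg--Mac Lane spaces, which is the conclusion of Bousfield and Dror Farjoun~\cite{Bou,Far}.

Our results leave the following problem open.

\begin{question}\label{q:hott}
Suppose that a connected construction is definable in HoTT and that HoTT proves a linear estimate for it. Does HoTT prove the corresponding statement for all modalities?
\end{question}

\appendix

\section{Sifted colimits of pointed spaces}\label{app}

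\subsection{Standard facts}

\begin{prop}\label{prop:app} $ $
\begin{enumerate}
\item The $k$-connective pointed spaces are closed under pointed colimits.
\item Sifted colimits commute with pullbacks $Y'\times_ZY$ of pointed spaces in which $Y$ and $Z$ are connected. In particular, they commute with fibers over connected bases.
\item For $k\geq1$, the functor $\pi_k$ from $k$-connective pointed spaces to groups preserves sifted colimits.
\item Let $k\geq0$. If $Y_\bullet$ is a simplicial pointed space with $Y_0\simeq\1$ and each $Y_p$ $k$-connective, then $|Y_\bullet|$ is $(k+1)$-connective.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) holds because truncation is a left adjoint. For (2), it suffices to treat filtered colimits and geometric realizations~\cite[Corollary 5.5.8.17]{HTT}. Filtered colimits commute with all finite limits, and realizations are covered by~\cite[Theorem B.4]{BF}. For (3), note that $\pi_k$ is left adjoint to $B^k$, as a functor to groups when $k=1$ and to abelian groups when $k\geq2$. The inclusion of abelian groups into groups preserves sifted colimits. For (4), the realization is $k$-connective by (1). Moreover, $\pi_k|Y_\bullet|$ is a quotient of $\pi_kY_0$, by (3) when $k\geq1$ and directly when $k=0$.
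\end{proof}

\end{document}
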